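\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\xb}{\mathbf{x}}

\begin{document}

\title[Koszul cycles and powers of whisker graphs]{Short proofs for the polarization of Koszul cycles and the depth of powers of edge ideals of whisker graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Herzog, Hibi and Qureshi on the polarization of Koszul cycles and on the upper bound for the depth of powers of edge ideals of whisker graphs. The bound is read off from one explicit cycle, which for degree reasons is not a boundary.
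\end{abstract}

\maketitle

\section*{Introduction}

A monomial ideal $I$ and its polarization $I^\wp$ have the same Betti numbers. Herzog, Hibi and Qureshi \cite[Theorem 1.1]{HHQ} refined this classical fact. They defined the polarization of a Koszul cycle, and proved that it turns a basis of the Koszul homology of $I$ into a basis of the Koszul homology of $I^\wp$. Their proof introduces the new variables one at a time and follows each cycle through a comparison isomorphism. In Theorem~\ref{main} we obtain the result in one step, from the observation that forgetting the second indices is a chain map which undoes polarization.

The main result of \cite{HHQ} on powers concerns whisker graphs. Let $G$ be a finite simple graph on the vertices $x_1,\ldots,x_n$. Its whisker graph $G^*$ arises by attaching a new leaf $y_i$ to each $x_i$, and the edge ideal $I(G^*)$ lies in $S^*=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. By \cite[Theorem 2.2]{HHQ}, if $G$ is connected, then
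\begin{equation}\label{bound}
\depth (S^*/I(G^*)^k)\leq n-k+1 \quad\text{for } k=1,\ldots,n.
\end{equation}
The original proof constructs a so-called friendly independent set of $G$, multiplies a polarized cycle by two families of $1$-cycles, and excludes that the product is a boundary by studying which of its terms can cancel.

Two other approaches have appeared since. Hang, Hien and Vu \cite[Lemma 3.1 and Corollary 3.2]{HHV} treat the case of a tree $G$. They compute the colon ideal of $I(G^*)^k$ by the product of the edges of a subtree, using a theorem of Banerjee \cite{B}. Then they apply Kimura's non-vanishing theorem for Betti numbers \cite{K} and the formula of Nguyen and Vu \cite{NV} for the projective dimension of weakly chordal graphs. Very recently, Wang and Lu \cite[Theorem 1.1]{WL} gave a formula for the depth of all powers of any edge ideal, from which (\ref{bound}) can be deduced. The relevant half of their formula rests on Takayama's description of local cohomology and on matching properties of parallelizations of graphs.

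In Theorem~\ref{whisker} we prove (\ref{bound}) for every connected graph and every field, using only the Koszul resolution and the Auslander--Buchsbaum formula. The idea is to take the Koszul complex on just $n+k$ of the $2n$ variables. In this complex we write down a cycle of the form $u\,\partial(e)\wedge\partial(e')$, where $u$ is a monomial, and a look at one coefficient shows that it is not a boundary. There is no induction, no independent set and no cancellation to control, and the proof does not depend on Section~\ref{polarization}. In Corollary~\ref{limit} the same construction recovers the value of the depth for $k\geq n$. The lower bound for forests \cite[Theorem 2.5]{HHQ} is a separate result, which we do not reprove.

Several ingredients come from earlier work. Proposition~\ref{tree} is an instance of the easy direction of Banerjee's even-connection criterion \cite{B}, and is one inclusion in the bipartite completion lemma \cite[Lemma 2.7]{HHV}; see also \cite{MTV}, and \cite[Section 3]{T} for the role of the non-leaf edges. That complete bipartite subgraphs produce syzygies is known from \cite{RV} and \cite{K}. Bounding the depth of powers by products of Koszul cycles is the method of \cite{HQ} and \cite{HHQ}. Our contribution is the choice of the cycle and of the smaller Koszul complex, which reduces non-vanishing to a comparison of two degrees.

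\section{Polarization and depolarization of Koszul cycles}\label{polarization}

Let $K$ be a field, let $S=K[x_1,\ldots,x_n]$, and let $I\subset S$ be a monomial ideal with minimal monomial generators $u_1,\ldots,u_m$. Write $\lcm(u_1,\ldots,u_m)=\xb^{\cb}$ with $\cb=(c_1,\ldots,c_n)$, and put $S^\wp=K[x_{jl}: 1\leq j\leq n,\ 1\leq l\leq c_j]$. For a monomial $u$ dividing $\xb^\cb$, let $u^\wp$ be the product of all $x_{jl}$ with $l\leq \deg_{x_j}u$. The {\em polarization} of $I$ is $I^\wp=(u_1^\wp,\ldots,u_m^\wp)$. The map $u\mapsto u^\wp$ is injective and preserves divisibility and least common multiples. In particular, $u\in I$ implies $u^\wp\in I^\wp$.

The Koszul complex $K(\xb;S)$ is the exterior algebra over $S$ on $e_1,\ldots,e_n$, with $\partial e_j=x_j$. The elements with coefficients in $I$ form the subcomplex $K(\xb;I)$, whose homology is $H_i(\xb;I)=\Tor_i^S(K,I)$. In the same way we have $K(\xb^\wp;I^\wp)\subset K(\xb^\wp;S^\wp)$, with $\partial e_{jl}=x_{jl}$.

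Let $u$ be a monomial, let $J=\{j_1<\cdots<j_i\}$, and put $e_J=e_{j_1}\wedge\cdots\wedge e_{j_i}$. The {\em multi-degree} of $ue_J$ is the vector $\ab$ with $\xb^\ab=ux_{j_1}\cdots x_{j_i}$. If $\ab\leq\cb$, the polarization of $ue_J$ defined in \cite{HHQ} is
\begin{equation}\label{definition}
(ue_J)^\wp=u^\wp\, e_{j_1a_{j_1}}\wedge\cdots\wedge e_{j_ia_{j_i}}.
\end{equation}
Here $a_j=\deg_{x_j}u+1$ for $j\in J$. The definition extends $K$-linearly to all elements of multi-degree $\ab$.

For example, if $I=(x_1^2,x_1x_2)$, then the cycle $x_1x_2e_1-x_1^2e_2$ has multi-degree $(2,1)$ and polarization $x_{11}x_{21}e_{12}-x_{11}x_{12}e_{21}$.

\begin{Theorem}[{\cite[Theorem 1.1]{HHQ}}]\label{main}
Suppose that $[z_1],\ldots,[z_r]$ is a $K$-basis of $H_i(\xb;I)$, where each $z_t$ is a multi-homogeneous cycle of multi-degree $\leq\cb$. Then each $z_t^\wp$ is a cycle, and $[z_1^\wp],\ldots,[z_r^\wp]$ is a $K$-basis of $H_i(\xb^\wp;I^\wp)$.
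\end{Theorem}

We need the classical equality of Betti numbers. For completeness we include the usual argument by least common multiples; compare \cite{GPW}.

\begin{Lemma}\label{betti}
One has $\dim_K H_i(\xb;I)=\dim_K H_i(\xb^\wp;I^\wp)$ for all $i$.
\end{Lemma}

\begin{proof}
The Taylor complex \cite[Theorem 7.1.1]{HH} is a free resolution of $I$. Its $i$th module has as a basis the subsets $\sigma\subset\{1,\ldots,m\}$ with $i+1$ elements, and its differential is
\[
\sigma\mapsto\sum_{t\in\sigma}\pm\frac{u_\sigma}{u_{\sigma\setminus\{t\}}}\,(\sigma\setminus\{t\}),\qquad\text{where } u_\sigma=\lcm(u_t: t\in\sigma).
\]
The signs depend only on $\sigma$ and $t$. After tensoring with $K$, a coefficient becomes $\pm1$ if $u_\sigma=u_{\sigma\setminus\{t\}}$, and $0$ otherwise. Since polarization is injective and preserves least common multiples, the monomials $u_1^\wp,\ldots,u_m^\wp$ give the same complex of vector spaces.
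\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In (\ref{definition}) we have $x_{ja_j}u^\wp=(x_ju)^\wp$ for each $j\in J$. Hence $\partial((ue_J)^\wp)$ and $(\partial(ue_J))^\wp$ agree term by term, and so each $z_t^\wp$ is a cycle of $K(\xb^\wp;I^\wp)$.

Consider the $K$-algebra homomorphism
\[
\pi\colon K(\xb^\wp;S^\wp)\to K(\xb;S),\qquad x_{jl}\mapsto x_j,\quad e_{jl}\mapsto e_j.
\]
It commutes with $\partial$ and maps $I^\wp$ into $I$, and $\pi(z_t^\wp)=z_t$. Thus it induces a linear map $H_i(\xb^\wp;I^\wp)\to H_i(\xb;I)$ sending $[z_t^\wp]$ to $[z_t]$. Therefore the classes $[z_t^\wp]$ are linearly independent, and by Lemma~\ref{betti} they form a basis.
\end{proof}

\begin{Corollary}[{\cite[Corollary 1.3]{HHQ}}]
Theorem~\ref{main} remains true with $S/I$ and $S^\wp/I^\wp$ in place of $I$ and $I^\wp$.
\end{Corollary}

\begin{proof}
Polarization and $\pi$ both pass to the quotient complexes, and by Lemma~\ref{betti} the two quotient rings have the same Betti numbers. So the same proof applies.
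\end{proof}

\section{Depth of powers of whisker graphs}\label{powers}

We identify the vertices of $G^*$ with the variables of $S^*$, and an edge $\{p,q\}$ with the monomial $pq$. Thus $I(G^*)$ is generated by the edges of $G$ and the whiskers $x_1y_1,\ldots,x_ny_n$. If $T$ is a tree, then $T^*$ is again a tree, and hence is bipartite. The only combinatorial fact that we need is the following.

\begin{Proposition}\label{tree}
Let $T$ be a tree with $k$ vertices, let $v$ be the product of its $k-1$ edges, and let $A\cup B$ be the bipartition of $T^*$. Then for all $a\in A$ and $b\in B$, the monomial $vab$ is a product of $k$ edges of $T^*$, not necessarily distinct.
\end{Proposition}

\begin{proof}
The path in $T^*$ from $a$ to $b$ has odd length, say $a=p_0,p_1,\ldots,p_{2r+1}=b$. Its inner vertices are not leaves of $T^*$, so they belong to $T$. Hence $p_1p_2,p_3p_4,\ldots,p_{2r-1}p_{2r}$ are $r$ distinct edges of $T$. The identity
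\begin{equation}\label{shift}
p_0\,(p_1p_2)\cdots(p_{2r-1}p_{2r})\,p_{2r+1}=(p_0p_1)(p_2p_3)\cdots(p_{2r}p_{2r+1}),
\end{equation}
multiplied by the other $k-1-r$ edges of $T$, gives the assertion.
\end{proof}

For example, if $T$ has the edges $x_1x_2$ and $x_2x_3$, then $A=\{x_1,y_2,x_3\}$ and $B=\{y_1,x_2,y_3\}$, and we have $vx_1y_3=(x_1x_2)^2(x_3y_3)$.

\begin{Theorem}[{\cite[Theorem 2.2]{HHQ}}]\label{whisker}
If $G$ is a finite simple connected graph with $n$ vertices, then
\[
\depth (S^*/I(G^*)^k)\leq n-k+1\quad\text{for } k=1,\ldots,n.
\]
\end{Theorem}

\begin{proof}
Put $I=I(G^*)$. Being connected, $G$ contains a tree $T$ with $k$ vertices, say $x_1,\ldots,x_k$; it need not be an induced subgraph. Let $v$, $A$ and $B$ be as in Proposition~\ref{tree}, and set
\[
u=v\,y_{k+1}\cdots y_n,\qquad C=\{x_{k+1},\ldots,x_n\},\qquad W=A\cup B\cup C.
\]
Thus $W$ consists of the $n+k$ variables $x_1,\ldots,x_n,y_1,\ldots,y_k$. The Koszul complex $K(W;S^*)$ on these variables is a free resolution of $S^*/(W)$. Hence its subcomplex $K(W;I^k)$ of elements with coefficients in $I^k$ has homology $\Tor^{S^*}(S^*/(W),I^k)$. For $D\subset W$, let $e_D$ be the wedge product, in a fixed order, of the basis elements $e_p$ with $p\in D$, where $\partial e_p=p$. Consider
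\[
z=u\,\partial(e_A)\wedge\partial(e_{B\cup C})=\sum_{a\in A,\ b\in B\cup C}\pm\, uab\; e_{W\setminus\{a,b\}}.
\]

The first expression shows that $\partial z=0$. Each coefficient $uab$ lies in $I^k$: for $b\in B$ by Proposition~\ref{tree}, and for $b=x_j\in C$ because $v\cdot x_jy_j$ divides it. So $z$ is a cycle in $K_{n+k-2}(W;I^k)$.

Suppose that $z$ is a boundary in $K(W;I^k)$. Then all its coefficients lie in $(W)I^k$. One of them is $\pm ux_1y_1$, since the edge $x_1y_1$ joins $A$ to $B$. Thus $ux_1y_1$ is divisible by a product $w$ of $k$ edges of $G^*$ and one variable from $W$. For $j>k$, the only edge containing $y_j$ is $x_jy_j$, and $x_j$ does not divide $ux_1y_1$. Hence $w$ involves none of $y_{k+1},\ldots,y_n$, and therefore divides $vx_1y_1$. This is impossible, because $\deg w=2k+1$ and $\deg(vx_1y_1)=2k$.

It follows that $\Tor^{S^*}_{n+k-2}(S^*/(W),I^k)\neq0$, and so $\projdim (S^*/I^k)\geq n+k-1$. By the Auslander--Buchsbaum formula,
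\[
\depth (S^*/I^k)=2n-\projdim (S^*/I^k)\leq n-k+1.\qedhere
\]
\end{proof}

\begin{Remark}
Connectedness served only to find $T$. Hence the bound holds for a given $k$ as soon as some component of $G$ has at least $k$ vertices.

It is essential to leave $y_{k+1},\ldots,y_n$ out of the Koszul complex. Let $G$ be the single edge $x_1x_2$, let $k=1$ and $A=\{x_1\}$. Then $z=x_1y_2\,\partial(e_{y_1}\wedge e_{x_2})$ up to sign. In the Koszul complex on all four variables, this is the boundary of $x_1e_{y_2}\wedge\partial(e_{y_1}\wedge e_{x_2})$, an element with coefficients in $I(G^*)$.
\end{Remark}

The construction also gives the depth of the higher powers. Here we use the theorem of Simis, Vasconcelos and Villarreal \cite[Theorem 5.9]{SVV} that the powers of the edge ideal of a bipartite graph have no embedded primes. The socle element in the non-bipartite case is of the kind constructed by Chen, Morey and Sung \cite{CMS}.

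\begin{Corollary}[{\cite[Corollary 2.4]{HHQ}}]\label{limit}
Let $G$ be connected with $n$ vertices, and let $k\geq n$. Then $\depth (S^*/I(G^*)^k)$ equals $1$ if $G$ is bipartite, and $0$ otherwise.
\end{Corollary}

\begin{proof}
Put $I=I(G^*)$. Apply Proposition~\ref{tree} to a spanning tree $T$ of $G$, and set $u=v(x_1y_1)^{k-n}$. The coefficients of the cycle $u\,\partial(e_A)\wedge\partial(e_B)$ lie in $I^k$ and have degree $2k$. Hence it is not a boundary in $K(A\cup B;I^k)$, and as above we get $\depth (S^*/I^k)\leq1$. If $G$ is bipartite, then so is $G^*$. In this case $S^*/I^k$ has positive dimension and no embedded primes, so its depth is $1$.

If $G$ is not bipartite, then some edge $p_0p_1$ of $G$ has both ends in the same class, say in $A$. We know that $up_0b\in I^k$ for all $b\in B$. For $a\in A$, let $p_1,p_2,\ldots,p_{2r+1}=a$ be the path in $T^*$ from $p_1$ to $a$. Then $p_1,\ldots,p_{2r}$ are distinct vertices of $T$, and (\ref{shift}) shows that $up_0a\in I^k$ as well. Since $up_0$ has degree $2k-1$, it defines a non-zero element of the socle of $S^*/I^k$, and the depth is $0$.
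\end{proof}

\end{document}
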